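\documentclass[12pt,oneside,reqno]{amsart}
\usepackage[a4paper,left=25mm,top=30mm,right=25mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\av}{av}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Nodal length in small boxes]{On the expected nodal length of Laplace eigenfunctions on the square in small boxes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider random Gaussian Dirichlet eigenfunctions on the unit square. Klurman and Sartori showed that, for almost all energy levels, the expected nodal length in a box slightly larger than the Planck scale has a two-term expansion which does not depend on where the box lies. We give a short proof of their theorem, valid down to a power of the logarithm above the Planck scale. It rests on a bound for the expected nodal length in a Planck-scale box that is uniform in the multiplicity of the eigenvalue. This reduces the arithmetic input to sums of four lattice points, which we handle by elementary counting.
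\end{abstract}

\section{Introduction}
\subsection{Nodal lines on domains with boundary}
Let $\Omega\subset\mathbb R^2$ be a bounded domain and let $\phi$ solve $\Delta\phi+\lambda^2\phi=0$ in $\Omega$, with $\phi=0$ on $\partial\Omega$. The \textit{nodal length} of $\phi$ is the one-dimensional Hausdorff measure $\mathcal H^1$ of its zero set. In the real analytic setting it has order $\lambda$, by the work of Donnelly and Fefferman \cite{DF90}. The influence of the boundary is a finer matter. Berry \cite{B2} studied it for random waves conditioned to vanish on a line, and found that the boundary lowers the expected nodal length through a secondary term.

Cammarota, Klurman and Wigman \cite{CKW20} computed the corresponding term for random eigenfunctions on the square, and Cammarota, Marinucci and Wigman \cite{CMW20} treated the hemisphere. Klurman and Sartori \cite{KS} then showed that, on the square, the secondary term is spread evenly over all boxes slightly larger than the Planck scale $\lambda^{-1}$. The purpose of this note is to give a simpler proof of their result.

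\subsection{Random eigenfunctions on $[0,1]^2$}
Let $S$ be the set of positive integers which are sums of two squares. For $n\in S$ put
$$\mathcal E_n=\{\xi\in\mathbb Z^2:|\xi|^2=n\},\qquad N=N_n=|\mathcal E_n|,\qquad \hat\nu_n(4)=\frac1N\sum_{\xi\in\mathcal E_n}\cos(4\arg\xi),$$
and let $\mathcal E_n^+$ consist of the points of $\mathcal E_n$ with both coordinates positive. The \textit{boundary adapted Arithmetic Random Wave} with eigenvalue $\pi^2n$ is
\begin{equation}\label{function}
f_n(x)=\frac4{\sqrt N}\sum_{\xi\in\mathcal E_n^+}a_\xi\sin(\pi\xi_1x_1)\sin(\pi\xi_2x_2),
\end{equation}
where the $a_\xi$ are independent standard real Gaussian variables. We write $\mathcal L(f_n,U)=\mathcal H^1(U\cap f_n^{-1}(0))$. By \cite[Theorem 1.1]{CKW20}, along a density one\footnote{Densities are relative to $S$: a set $S'\subset S$ has density $d$ if $|S'\cap[1,X]|/|S\cap[1,X]|\to d$ as $X\to\infty$.} subsequence of $S$ one has
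\begin{equation}\label{global}
\mathbb E[\mathcal L(f_n,[0,1]^2)]=\frac{\pi\sqrt n}{2\sqrt2}\left(1-\frac{1+4\hat\nu_n(4)}{16N}+o\left(\frac1N\right)\right).
\end{equation}
Let $B(s,z)$ be the box of side $s$ centered at $z$, and set $\mathcal L(f_n,s,z)=\mathcal L(f_n,B(s,z)\cap[0,1]^2)$. We prove the following local version of \eqref{global}.

\begin{thm}\label{thm:1}
There is a density one subsequence $S'\subset S$ along which $N\to\infty$ and
\begin{equation}\label{conclusion}
\mathbb E[\mathcal L(f_n,s,z)]=\vol(B(s,z)\cap[0,1]^2)\frac{\pi\sqrt n}{2\sqrt2}\left(1-\frac{1+4\hat\nu_n(4)}{16N}+O\left(\frac1{N^{3/2}}\right)\right),
\end{equation}
uniformly for $s\ge(\log n)^{16}/\sqrt n$ and $z\in[0,1]^2$. In addition, every $a\in[-1,1]$ is the limit of $\hat\nu_n(4)$ along a subsequence of $S'$.
\end{thm}

With the range $s>n^{-1/2+\varepsilon}$ and the error $o(1/N)$, this is \cite[Theorem 1.1]{KS}, once two misprints are corrected. The formula printed there lacks the factor $\pi$ and the factor $4$ in front of $\hat\nu_n(4)$, as does the version of \eqref{global} quoted there. Both factors are necessary, since for $s\ge2$ the formula has to reduce to \eqref{global}. We derive the constants from scratch, and use no result of \cite{CKW20} or \cite{KS}.

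As in those papers, and earlier in \cite{RW}, we expand the zero density outside a union of singular Planck-scale cells. In \cite{KS} the nodal length in a singular cell is estimated by a deterministic bound which loses a factor $N$. To make up for this loss one needs sixth moments, and hence the semi-correlation theorem of \cite{CKW20} together with a theorem on small sums of six lattice points. Our main observation, Proposition \ref{prop:planck}, is that \textit{in expectation} nothing is lost. Fourth moments are then enough. The same bound covers the lines on which $f_n$ vanishes deterministically, so no reduction to square-free $n$ is needed.

\subsection{Sums of four coordinates of lattice points}
Let $A_n=\{|\xi_1|:\xi\in\mathcal E_n\}$. Given $H>0$, we call $n\in S$ \textit{$H$-separated} if
\begin{equation}\label{separated}
\min A_n\ge H,\qquad |a+b-c-d|\ge H\quad\text{for all }a,b,c,d\in A_n\text{ with }\{a,b\}\ne\{c,d\}.
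\end{equation}
We call $n\ge2$ \textit{regular} if it is $H$-separated with $H=N^2\sqrt n/(\log n)^{15}$. We will show that \eqref{conclusion} holds for every large regular $n$, so the next two statements are all the arithmetic that we need, apart from classical facts.

\begin{thm}\label{thm:regular}
All but $O(X/\log X)$ of the integers $n\in S\cap[1,X]$ are regular.
\end{thm}

\begin{lem}\label{lem:angles}
For every $a\in[-1,1]$ and every integer $k\ge1$, there are infinitely many regular $n$ with $N=8(k+1)$ and $|\hat\nu_n(4)-a|\le5/k$.
\end{lem}

Sums of any fixed number of lattice points have been studied in \cite{BB,BMW,S20}, with logarithmic ranges in \cite{S20}, and sums of their coordinates in \cite{CKW20,KS}. We do not recover those more general results. We borrow from Bombieri and Bourgain \cite{BB} the idea of splitting off a large prime factor of $n$. For four terms it suffices to do so once, with no induction over the prime factors and no information on primes in narrow sectors. Lemma \ref{lem:angles} uses integers of the shape $q^kp$, as in \cite{KS}.

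\subsection{Notation}
The constants implied by $\ll$ and $O(\cdot)$ are absolute. We identify $\mathbb Z^2$ with $\mathbb Z[i]$. From Section \ref{sec:formula} on, a rectangle is a product of two bounded intervals, each of which may or may not contain its endpoints. In particular, it does not matter whether the boundary of $[0,1]^2$ is counted in the nodal set. We write $\av_e$ for the average over unit vectors $e\in\mathbb R^2$, and $\partial_e$ for the derivative in the direction $e$.

\section{Proof of the separation results}
\subsection{Arithmetic preliminaries}
Recall that $n\in S$ if and only if each prime $q\equiv3\pmod 4$ divides $n$ to an even power, and that in this case
\begin{equation}\label{r2}
N_n=4\prod_{p^j\|n,\ p\equiv1\ (4)}(j+1).
\end{equation}
We quote two classical theorems. Hecke's theorem \cite{H} implies that every open sector with vertex $0$ contains infinitely many Gaussian primes whose norm is a prime $p\equiv1\pmod4$. Landau's theorem \cite[Theorem 14.2]{FI} states that, for some $c>0$,
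\begin{equation}\label{landau}
|S\cap[1,X]|\sim cX/\sqrt{\log X}.
\end{equation}

It is well known that $N\to\infty$ along a density one subsequence of $S$. Indeed, if $d$ is a product of primes $p\equiv1\pmod4$, then $dm\in S$ if and only if $m\in S$, so the multiples of $d$ have density $1/d$ by \eqref{landau}. Thus any finitely many of the events $p\mid n$ are asymptotically independent, with probabilities $1/p$. Since $\sum_{p\equiv1\,(4)}1/p$ diverges, \eqref{r2} shows that $\{n\in S:N_n\le K\}$ has density zero for each $K$, and a diagonal argument gives the claim.

The next lemma quantifies the observation, used by Zygmund \cite{Z}, that four points of a circle sum to zero only if they form two antipodal pairs.

\begin{lem}\label{lem:four}
Let $0<\delta\le1$, and let $Z=-Z$ be a subset of the unit circle whose points are at mutual distance at least $\delta$. If $z_1,\dots,z_4\in Z$ do not form two antipodal pairs, then $|z_1+z_2+z_3+z_4|\ge\delta^3/4$.
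\end{lem}
\begin{proof}
Each sum $z_j+z_k$ is either zero or of modulus at least $\delta$. If two of the points are antipodal, then the other two are not, and we are done. Otherwise put $\zeta=z_1+z_2+z_3$. Since $\bar z_j=1/z_j$, we have
$$(z_1+z_2)(z_1+z_3)(z_2+z_3)=z_1z_2z_3(|\zeta|^2-1).$$
Hence $\delta^3\le(|\zeta|+1)\,\bigl||\zeta|-1\bigr|\le4|\zeta+z_4|$.
\end{proof}

Let $\Sigma_m$ be the set of non-zero sums of four elements of $\mathcal E_m$. Both of our arithmetic results come from the following criterion.

\begin{lem}\label{lem:criterion}
Let $n=m|\varpi|^2$, where $m\in S$ and $\varpi$ is a Gaussian prime, and let $0<\delta,\kappa\le1$. Suppose that the points of $\mathcal E_m$ are at mutual distance at least $\delta\sqrt m$, and that
\begin{equation}\label{angle}
|\re(\varpi\sigma)|\ge\kappa|\varpi\sigma|\qquad\text{for all }\sigma\in\Sigma_m.
\end{equation}
Then $n$ is $H$-separated with $H=\kappa\delta^3\sqrt n/4$.
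\end{lem}
\begin{proof}
If $\xi\in\mathcal E_n$, then $\varpi$ divides $\xi\bar\xi$, so $\xi$ or $\bar\xi$ lies in $\varpi\mathcal E_m$. Therefore every element of $A_n\cup(-A_n)$ has the form $\re(\varpi\mu)$ with $\mu\in\mathcal E_m$. Taking $\sigma=4\mu$ in \eqref{angle} gives $\min A_n\ge\kappa\sqrt n\ge H$.

Now let $a,b,c,d\in A_n$ with $\{a,b\}\ne\{c,d\}$, and choose $\mu_1,\dots,\mu_4\in\mathcal E_m$ so that the real parts of $\varpi\mu_j$ are $a,b,-c,-d$. As $a,b,c,d>0$, these four numbers do not cancel in pairs, and so neither do the $\mu_j$. By Lemma \ref{lem:four}, the sum $\sigma=\mu_1+\dots+\mu_4$ satisfies $|\sigma|\ge\delta^3\sqrt m/4$. Then \eqref{angle} gives $|a+b-c-d|=|\re(\varpi\sigma)|\ge H$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:angles}}
\begin{proof}[Proof of Lemma \ref{lem:angles}]
By Hecke's theorem, choose a Gaussian prime $\varpi_0$ of prime norm $q\equiv1\pmod4$ with $|\arg\varpi_0|<k^{-2}$, and put $m=q^k$. The points of $\mathcal E_m$ are $i^l\varpi_0^j\bar\varpi_0^{\,k-j}$ with $0\le j\le k$, so their arguments lie within $1/k$ of multiples of $\pi/2$. Since $\Sigma_m$ is finite, there is a compact interval $J$ of positive length such that
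$$|\cos4\theta-a|\le1/k\quad\text{and}\quad\re(\sigma\exp(i\theta))\ne0\qquad\text{for all }\theta\in J,\ \sigma\in\Sigma_m.$$
By Hecke's theorem again, there are infinitely many Gaussian primes $\varpi$ with $\arg\varpi\in J$ and prime norm $p\equiv1\pmod4$, $p\ne q$. For $n=mp$ we have $N=8(k+1)$. By compactness, Lemma \ref{lem:criterion} applies with $\delta$ and $\kappa$ independent of $\varpi$, so $n$ is regular once $p$ is large. Finally, each $\xi\in\mathcal E_n$ lies in $\varpi\mathcal E_m$ up to conjugation. Thus $|\cos(4\arg\xi)-\cos(4\arg\varpi)|\le4/k$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:regular}}
\begin{proof}[Proof of Theorem \ref{thm:regular}]
Let $X$ be large and $L=\log X$. We discard three sets of $O(X/L)$ integers, and apply Lemma \ref{lem:criterion} to those that remain.

First, discard the $n\le X$ such that $n\le X/L$, or $k^2\mid n$ for some $k>L$, or $N_n>L$. There are $O(X/L)$ of them, because $\sum_{k>L}k^{-2}\ll1/L$ and $\sum_{n\le X}N_n\ll X$.

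Second, discard the $n\le X$ for which $\mathcal E_n$ contains points $\xi\ne\eta$ with $|\xi-\eta|\le D:=\sqrt X/L^2$. Such close pairs were counted in \cite[Lemma 5]{BR} and, more precisely, in \cite{GW}. For our purposes the following is enough. Write $\xi-\eta=jw$ with $w\in\mathbb Z^2$ primitive and $1\le j\le D/|w|$. Since $\xi+\eta$ is orthogonal to $w$, it equals $liw$ for an integer $l$ with $|l|\le2\sqrt X/|w|$. The triple $(w,j,l)$ determines $n$, so the number of integers discarded is
$$\ll\sum_{0<|w|\le D}\frac D{|w|}\cdot\frac{\sqrt X}{|w|}\ll D\sqrt X\,L=\frac XL.$$

Let $n\in S$ be one of the remaining integers. Its square-free part is at least $X/L^3$. The odd prime factors of this part are congruent to $1$ modulo $4$, and by \eqref{r2} there are at most $\log_2L$ of them. So the largest one satisfies
$$p\ge\left(X/(2L^3)\right)^{1/\log_2L}>L^{10}.$$
Write $p=|\varpi|^2$ and $n=mp$. Then $m\in S$ and $m\le X/L^{10}$. Since $\varpi\mathcal E_m\subset\mathcal E_n$, we have $N_m\le L$, and the points of $\mathcal E_m$ are at mutual distance at least $D/\sqrt p\ge L^{-2}\sqrt m$.

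Third, discard $n$ if \eqref{angle} fails with $\kappa=L^{-6}$. Given $m$, there are at most $L^4$ choices of $\sigma\in\Sigma_m$. Given also $\sigma$, the point $\varpi$ lies in the disc of radius $\rho=\sqrt{X/m}\ge1$ about $0$, within distance $\rho L^{-6}$ of the line $\{z:\re(z\sigma)=0\}$. This region contains $O(\rho^2L^{-6}+\rho)$ lattice points, so the number of integers discarded is
$$\ll L^4\sum_{m\le X/L^{10}}\left(\frac X{mL^6}+\sqrt{\frac Xm}\right)\ll\frac XL.$$

By Lemma \ref{lem:criterion}, every $n$ that is left is $H$-separated with $H=\sqrt n/(4L^{12})$. Since $N\le L$ and $\log n\ge L-\log L$, it is regular.
\end{proof}

\section{Formula for the expectation in small boxes}\label{sec:formula}
\subsection{The Kac--Rice formula}
From now on $n\in S$ is not a perfect square, as is the case whenever $n$ is $H$-separated. Then $M:=|\mathcal E_n^+|=N/4$, and sums over $\xi$ run through $\mathcal E_n^+$. Put
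$$\phi_\xi(x)=2\sin(\pi\xi_1x_1)\sin(\pi\xi_2x_2),\qquad\Phi=M^{-1/2}(\phi_\xi)_{\xi\in\mathcal E_n^+},\qquad\Theta=\Phi/|\Phi|,$$
where $\Theta$ is defined on $\{\Phi\ne0\}$. Thus $f_n=\mathbf a\cdot\Phi$ for a standard Gaussian vector $\mathbf a\in\mathbb R^M$. We use the Kac--Rice formula in the following known geometric form.

\begin{lem}\label{lem:KR}
Let $R$ be a rectangle and $U=\{x\in R:\Phi(x)\ne0\}$. Then
$$\mathbb E[\mathcal L(f_n,U)]=\frac12\int_U\av_e|\partial_e\Theta(x)|\,dx.$$
\end{lem}
\begin{proof}
Crofton's formula \cite[Theorem 3.2.26]{F} states that a Borel subset $\Gamma$ of a countable union of $C^1$ arcs satisfies
$$\mathcal H^1(\Gamma)=\frac\pi2\av_e\int_{e^\perp}\#\bigl(\Gamma\cap(y+\mathbb Re)\bigr)\,dy.$$
It applies almost surely to $\Gamma=U\cap f_n^{-1}(0)$, since each zero of a non-zero analytic function is a regular zero of the function or of one of its partial derivatives. Next, if $\Psi:I\to\mathbb R^M\setminus\{0\}$ is a smooth curve, then the expected number of zeros of $\mathbf a\cdot\Psi$ in the interval $I$ is $\pi^{-1}\int_I|(\Psi/|\Psi|)'|$; see Edelman and Kostlan \cite[Theorem 3.1]{EK}. Every line meets $U$ in finitely many intervals. We apply this formula on each of them and conclude by Tonelli's theorem.
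\end{proof}

\subsection{Boxes at the Planck scale}
The density in Lemma \ref{lem:KR} may be large where $|\Phi|$ is small. The next proposition shows that its integral over a Planck-scale box never is.

\begin{prop}\label{prop:planck}
If $Q$ is a rectangle with sides at most $n^{-1/2}$, then $\mathbb E[\mathcal L(f_n,Q)]\ll n^{-1/2}$.
\end{prop}

We deduce this from a one-dimensional lemma. Its proof is modelled on the Pr\"ufer angle of Sturm--Liouville theory, and on the classical bound for the length of the radial projection of a curve by its total curvature, for which see \cite{EWW}.

\begin{lem}\label{lem:curve}
Let $\Psi(t)=(c_j\sin k_jt)_{j\le M}$, with $c_j\in\mathbb R$ and $0<k_j\le K$. If $\Psi$ does not vanish on the interval $I$, then
$$\int_I\left|\left(\Psi/|\Psi|\right)'\right|dt\le\pi+2K|I|.$$
\end{lem}
\begin{proof}
Put $u=|\Psi|$, $\omega=|(\Psi/u)'|$ and $V=u^{-2}\sum_jk_j^2\Psi_j^2$, so that $0<V\le K^2$. We have $|\Psi'|^2=(u')^2+u^2\omega^2$ and $\Psi\cdot\Psi''=-Vu^2$. Differentiating $u^2=\Psi\cdot\Psi$ twice therefore gives
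$$u''=u(\omega^2-V).$$
Moreover, the constant $E=\sum_jc_j^2k_j^2$ satisfies
$$E=|\Psi'|^2+Vu^2=(u')^2+u^2(\omega^2+V).$$
Hence the angle $\chi=\arcsin(u'/\sqrt E)$ is smooth on $I$, and
$$\chi'=\frac{u''}{\sqrt{E-(u')^2}}=\frac{\omega^2-V}{\sqrt{\omega^2+V}}=\sqrt{\omega^2+V}-\frac{2V}{\sqrt{\omega^2+V}}\ge\omega-2K.$$
As $|\chi|\le\pi/2$, the lemma follows by integration.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:planck}]
Fix $\xi\in\mathcal E_n^+$. Since $\xi_1,\xi_2<\sqrt n$, the zero set of $\phi_\xi$ in $Q$ consists of at most one horizontal and one vertical segment. It contains $Q\cap\{\Phi=0\}$, so the latter set has length at most $2n^{-1/2}$.

On every other horizontal segment of $Q$, the curve $\Phi$ vanishes at most once and has the form in Lemma \ref{lem:curve}, with $K=\pi\sqrt n$. So the integral of $|\partial_1\Theta|$ along this segment is at most $2\pi+2\pi\sqrt n\cdot n^{-1/2}=4\pi$. The same holds for $|\partial_2\Theta|$ along vertical segments. Since $|\partial_e\Theta|\le|\partial_1\Theta|+|\partial_2\Theta|$, Lemma \ref{lem:KR} shows that $Q\cap\{\Phi\ne0\}$ contributes at most $4\pi n^{-1/2}$ to the expectation.
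\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\subsection{Asymptotic expansion of the expectation}
For a unit vector $e$, put $\psi_\xi=\frac{\sqrt2}{\pi\sqrt n}\partial_e\phi_\xi$, and define functions of $(x,e)$ by
$$\alpha=\frac1M\sum_\xi\phi_\xi^2-1,\qquad\beta=\frac1M\sum_\xi\psi_\xi^2-1,\qquad\gamma=\frac1M\sum_\xi\phi_\xi\psi_\xi.$$
The vector $W=(\alpha,\beta,\gamma)$ is bounded by an absolute constant, and $\alpha=|\Phi|^2-1$ does not depend on $e$. From $|\partial_e\Theta|^2=|\Phi|^{-4}\bigl(|\Phi|^2|\partial_e\Phi|^2-(\Phi\cdot\partial_e\Phi)^2\bigr)$ we get
\begin{equation}\label{density}
\frac12|\partial_e\Theta|=\frac{\pi\sqrt n}{2\sqrt2}F,\qquad F=\frac{\sqrt{(1+\alpha)(1+\beta)-\gamma^2}}{1+\alpha}.
\end{equation}
The second order Taylor polynomial of $F$ at $W=0$ is
\begin{equation}\label{taylor}
P=1+\frac{\beta-\alpha}2+\frac{3\alpha^2-2\alpha\beta-\beta^2}8-\frac{\gamma^2}2.
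\end{equation}
Given a rectangle $R$, we write $\langle G\rangle=\vol(R)^{-1}\int_R\av_eG\,dx$. The following proposition requires no arithmetic hypothesis.

\begin{prop}\label{prop:expansion}
If $R$ is a rectangle with sides at least $n^{-1/2}$, then
$$\mathbb E[\mathcal L(f_n,R)]=\vol(R)\frac{\pi\sqrt n}{2\sqrt2}\Bigl(\langle P\rangle+O\bigl(\langle|W|^3\rangle\bigr)\Bigr).$$
\end{prop}
\begin{proof}
Partition $R$ into rectangles $Q$ with sides between $n^{-1/2}/200$ and $n^{-1/2}/100$. It suffices to show that each of them satisfies
\begin{equation}\label{cell}
\mathbb E[\mathcal L(f_n,Q)]-\frac{\pi\sqrt n}{2\sqrt2}\int_Q\av_eP\,dx\ll\sqrt n\int_Q\av_e|W|^3\,dx.
\end{equation}

Suppose first that $\alpha\ge-1/2$ throughout $Q$. Then $F=P+O(|W|^3)$ on $Q$: for $|W|\le1/10$ this is Taylor's theorem, and for $|W|>1/10$ it holds because $F$ and $P$ are bounded. So \eqref{cell} follows from Lemma \ref{lem:KR} and \eqref{density}.

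Suppose now that $Q$ is \textit{singular}, meaning that $\alpha<-1/2$ at some point of $Q$. Since $|\nabla\alpha|\le4\pi\sqrt n$, we have $|\alpha|\ge1/4$ throughout $Q$. Hence the right hand side of \eqref{cell} is $\gg n^{-1/2}$. Both terms on the left are $O(n^{-1/2})$, the first by Proposition \ref{prop:planck} and the second because $P$ is bounded.
\end{proof}

It remains to evaluate the averages. This is a short computation with orthogonality, carried out in Appendix \ref{appendix}.

\begin{lem}\label{lem:moments}
Let $n$ be $H$-separated, and let $R$ be a rectangle with sides at least $N^2/H$. Then $\langle\alpha\rangle$, $\langle\beta\rangle$ and $\langle|W|^4\rangle$ are $O(N^{-2})$ and, up to errors $O(N^{-2})$,
$$\langle\alpha^2\rangle=\frac5N,\qquad\langle\alpha\beta\rangle=-\frac1N,\qquad\langle\beta^2\rangle=\frac{11+4\hat\nu_n(4)}{2N},\qquad\langle\gamma^2\rangle=\frac3N.$$
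\end{lem}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:1}]
Let $n$ be regular and large, and let $s\ge(\log n)^{16}/\sqrt n$. The sides of $R=B(s,z)\cap[0,1]^2$ are at least $\min(s/2,1)\ge(\log n)^{15}/\sqrt n$, so Proposition \ref{prop:expansion} and Lemma \ref{lem:moments} both apply. By \eqref{taylor},
$$\langle P\rangle=1+\frac1N\left(\frac{15+2}8-\frac{11+4\hat\nu_n(4)}{16}-\frac32\right)+O(N^{-2})=1-\frac{1+4\hat\nu_n(4)}{16N}+O(N^{-2}),$$
and by H\"older's inequality $\langle|W|^3\rangle\le\langle|W|^4\rangle^{3/4}\ll N^{-3/2}$. This proves \eqref{conclusion} for all large regular $n$.

By Theorem \ref{thm:regular} and \eqref{landau}, these $n$ have density one. They therefore contain a density one subsequence along which $N\to\infty$. For each $k\ge1$ and each integer $j$ with $|j|\le k$, we add to it one large regular $n$ given by Lemma \ref{lem:angles} with $a=j/k$. Only finitely many integers are added for each value of $N$, so the resulting sequence $S'$ has all the required properties.
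\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:moments}}\label{appendix}
\begin{proof}[Proof of Lemma \ref{lem:moments}]
Fix $e$ for the moment. Write $y_t=\pi\xi_tx_t$ and $\tau_t=e_t\xi_t/\sqrt n$ for $t=1,2$, so that
$$\phi_\xi=2\sin y_1\sin y_2,\qquad\psi_\xi=2\sqrt2\,(\tau_1\cos y_1\sin y_2+\tau_2\sin y_1\cos y_2).$$
Let $[\,\cdot\,]$ denote the mean over $(y_1,y_2)\in[0,2\pi]^2$. Then $[\phi_\xi^2]=1$, $[\phi_\xi\psi_\xi]=0$ and $[\psi_\xi^2]=h_\xi:=2(\tau_1^2+\tau_2^2)$. The symmetry $\xi_1\leftrightarrow\xi_2$ gives $M^{-1}\sum_\xi h_\xi=1$. Hence each of $\alpha,\beta,\gamma$ has the form $G=M^{-1}\sum_\xi g_\xi$, where $g_\xi$ is $\phi_\xi^2-1$, $\psi_\xi^2-h_\xi$ or $\phi_\xi\psi_\xi$ respectively. In each case $g_\xi$ is a trigonometric polynomial of degree at most one in each of $2y_1$ and $2y_2$, with no constant term. We may therefore write
$$G=\sum_{\epsilon\in\{-1,0,1\}^2\setminus\{0\}}G_\epsilon,\qquad G_\epsilon(x)=\frac1M\sum_\xi c_{\xi,\epsilon}\exp\bigl(2\pi i(\epsilon_1\xi_1x_1+\epsilon_2\xi_2x_2)\bigr),\qquad c_{\xi,\epsilon}\ll1.$$

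Call a frequency $k\in\mathbb Z^2$ \textit{large} if $|k_1|\ge H$ or $|k_2|\ge H$. Since the sides of $R$ are at least $N^2/H$, the mean of $\exp(2\pi ik\cdot x)$ over $R$ is then $O(N^{-2})$. In each of $G$, $G\widetilde G$ and $|G_\epsilon|^4$, where $\widetilde G$ is a second function of the same type, the absolute values of the coefficients have bounded sum. So the large frequencies contribute $O(N^{-2})$ to the mean. Note that $\xi\mapsto\xi_t$ is a bijection from $\mathcal E_n^+$ to $A_n$, and that distinct elements of $A_n$ differ by at least $H$, as we see by taking $b=d$ in \eqref{separated}.

All frequencies of $G$ are large, so $\langle G\rangle\ll N^{-2}$. Next, given $\epsilon$, pick $t$ with $\epsilon_t\ne0$. The $t$-th coordinates of the frequencies of $|G_\epsilon|^4$ are $\pm(a+b-c-d)$ with $a,b,c,d\in A_n$. By \eqref{separated}, all but at most $2M^2$ of these $M^4$ frequencies are large. Thus $\langle|G_\epsilon|^4\rangle\ll N^{-2}$, and $\langle|W|^4\rangle\ll N^{-2}$ by the triangle inequality.

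The frequencies of $G_\epsilon\widetilde G_{\epsilon'}$ have coordinates $\epsilon_t\xi_t+\epsilon'_t\eta_t$, with $\xi,\eta\in\mathcal E_n^+$. If $\epsilon_t+\epsilon_t'\ne0$ for some $t$, they are large because $\min A_n\ge H$. If $\epsilon'=-\epsilon$, they are large unless $\xi=\eta$. Collecting the remaining terms by Parseval's identity, we obtain
\begin{equation}\label{second}
\langle G\widetilde G\rangle=\frac4N\cdot\frac1M\sum_\xi\av_e[g_\xi\tilde g_\xi]+O(N^{-2}).
\end{equation}

Since $\sin^4$ and $\cos^4$ have mean $3/8$, and $\sin^2\cos^2$ has mean $1/8$, we find
$$[\phi_\xi^4]=\frac94,\qquad[\phi_\xi^2\psi_\xi^2]=\frac34h_\xi,\qquad[\psi_\xi^4]=9(\tau_1^4+\tau_2^4)+6\tau_1^2\tau_2^2.$$
For $\alpha^2$, $\alpha\beta$ and $\gamma^2$, the bracket in \eqref{second} is therefore $5/4$, $-h_\xi/4$ and $3h_\xi/4$ respectively. This gives the values $5/N$, $-1/N$ and $3/N$. For $\beta^2$ the bracket is
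$$[\psi_\xi^4]-h_\xi^2=5(\tau_1^4+\tau_2^4)-2\tau_1^2\tau_2^2.$$
Writing $\theta=\arg\xi$, its average over $e$ is
$$\frac{15}8(\cos^4\theta+\sin^4\theta)-\frac14\cos^2\theta\sin^2\theta=\frac{11+4\cos4\theta}8.$$
Finally, $M^{-1}\sum_\xi\cos(4\arg\xi)=\hat\nu_n(4)$, because $\mathcal E_n$ is the disjoint union of the rotations of $\mathcal E_n^+$ by multiples of $\pi/2$. Inserting this into \eqref{second} gives the value of $\langle\beta^2\rangle$.
\end{proof}

\end{document}
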